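\documentclass{amsart}
\usepackage{amssymb}
\usepackage[paper=a4paper, margin=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thstar}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\Qbar{\overline{Q}}
\newcommand\Mbar{\overline{\mathcal{M}}}
\newcommand\we[1]{{\textstyle\bigwedge^{#1}}}

\subjclass[2020]{primary: 62R01, 14N10, 14M17; secondary: 14C17, 15A23}

\begin{document}
\title[ML-degree via Gaussian elimination]{Maximum likelihood degree and
complete quadrics via Gaussian elimination}
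\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micha{\l}ek, Monin and Wi\'sniewski resolved the inversion of symmetric
matrices by a space of stable maps, and wrote the maximum likelihood degree of
a general linear concentration model as a sum over its torus fixed points. We
give a short proof of both results. Gaussian elimination with pivots of size
one and two yields charts in which the torus acts linearly, so that smoothness,
the fixed points and the tangent weights can all be read off at once. The
stable maps are then identified by their linear spans.
\end{abstract}
\maketitle

\section{Introduction}

Let $V=\CC^n$ with $n\geq 2$, and let
$\Phi:\PP(S^2V)\dashrightarrow\PP(S^2V^*)$ be the inversion of symmetric
matrices. Both spaces have dimension $N=\binom{n+1}{2}-1$. The multidegrees of
$\Phi$ answer a question from statistics:
\begin{itemize}
\item {\it How many complex solutions do the likelihood equations of a Gaussian
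model have, if its concentration matrices vary in a general linear space of
dimension $a+1$?}
\end{itemize}
This number is the maximum likelihood (ML) degree $\phi(n,a+1)$. To compute it,
Micha{\l}ek, Monin and Wi\'sniewski \cite{MMW} let $\CC^*$ act on the
Lagrangian Grassmannian $LG$ of $V\oplus V^*$ by rescaling $V$. They define
$\Qbar$ as the connected component, containing the general orbits, of the fixed
locus in the space of stable maps to $LG$. Their main result has two parts.

\begin{thstar}[Theorem \ref{thm:moduli}]
The space $\Qbar$ is smooth and projective, and the general $\CC^*$-orbits form
a dense open subset of it. The group $SL(V)$ acts on $\Qbar$, and $\Phi$ is
resolved by equivariant morphisms $\pi_0:\Qbar\to\PP(S^2V)$ and
$\pi_\infty:\Qbar\to\PP(S^2V^*)$.
\end{thstar}

A \emph{pivot order} is an ordered partition $p=(B_1,\dots,B_r)$ of
$\{1,\dots,n\}$ into blocks of size one or two. We write $B_s=\{i_s,j_s\}$ with
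$i_s\leq j_s$, and $i\prec j$ if the block of $i$ comes strictly before that of
$j$.

\begin{thstar}[Proposition \ref{prop:weights} and Theorem \ref{thm:sum}]
The fixed points of the diagonal torus on $\Qbar$ are indexed by the pivot
orders. Let $a+b=N$ with $a,b\geq0$. Choose integers $x_1,\dots,x_n$ such that
the sums $x_i+x_j$, $i\leq j$, are distinct, for instance $x_i=2^i$, and put
$w_s=x_{i_s}+x_{j_s}$. Then
\begin{equation}\label{eq:main}
\phi(n,a+1)=\sum_p
\frac{(-w_1)^b\,w_r^a}
{\prod_{i\prec j}(x_j-x_i)\ \prod_{|B_s|=2}\big(-(x_{i_s}-x_{j_s})^2\big)\
\prod_{s<r}(w_{s+1}-w_s)}.
\end{equation}
\end{thstar}

The proof in \cite{MMW} derives smoothness from the theory of equalized
$\CC^*$-actions, the smoothness theorem for stable maps to convex varieties,
and Iversen's theorem on fixed loci. It finds the fixed points by classifying
invariant curves in $LG$, and the tangent weights by constructing six types of
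one-dimensional orbits. The link to the ML-degree is a theorem of Teissier.

We use none of these steps. Our proof rests on the factorization
$A=LDZL^\intercal$ obtained by eliminating the variables of a symmetric matrix
in the order $p$. The entries of $L$, $D$ and $Z$ give a chart on the variety
of complete quadrics. These charts cover the variety, each contains exactly one
fixed point, and the three products in the denominator of \eqref{eq:main} are
the weights of the three factors. Beyond linear algebra and basic algebraic
geometry, the formula needs only the localization theorem. Of the space of
stable maps we need only the construction, which the definition of $\Qbar$
already requires.

Several ingredients have a history. The description of complete quadrics by
minors and triangular factorizations is classical, see Tyrrell \cite{Ty}. Our
pivoting rule is a non-archimedean form of that of Bunch and Parlett \cite{BP}.
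The closest geometric work is that of Fang, Massarenti and Wu \cite{FMW}, who
follow \cite{FW} in building atlases by iterated elimination. They use them to
construct the universal family over the Hilbert quotient of $LG$, and we claim
no priority for coordinates of this kind. Thaddeus \cite{Th} identified
complete quadrics with that quotient and pointed out the relation to stable
maps. The torus fixed points were studied through the orbit structure of the
wonderful compactification in \cite{DS,St,BCJ}. Other formulas for $\phi$, and
its polynomiality in $n$, are derived in \cite{MMMSV} from the established
theory of complete quadrics. What we add is the shortcut: a single equivariant
atlas gives all the data in \eqref{eq:main}, and taking linear spans identifies
$\Qbar$ without any blow-ups or universal family.

Section \ref{sec:ML} turns the ML-degree into an Euler characteristic. Section
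\ref{sec:CQ} constructs the charts and proves the first theorem. Section
\ref{sec:torus} proves the second, and Section \ref{sec:comp} works out an
example. A reader who wants only \eqref{eq:main} may skip Subsections
\ref{ssec:LG} and \ref{ssec:stable}.

All varieties are complex and reduced, and $\PP$ denotes the space of lines. We
view $S^2V$ as symmetric matrices, or as maps $V^*\to V$. The group $GL(V)$
acts by $A\mapsto gAg^\intercal$, and the pairing with $S^2V^*$ is the trace of
the product.

\section{Maximum likelihood degree as an intersection number}\label{sec:ML}

Fix $a,b\geq0$ with $a+b=N$. Let $\Lambda\subset S^2V$ be a general subspace of
dimension $a+1$, and let $X_\Lambda$ be the closure of $\Phi(\PP(\Lambda))$.

\begin{defi}
The \emph{ML-degree} $\phi(n,a+1)$ is the degree of the linear projection
$X_\Lambda\dashrightarrow\PP(S^2V^*/\Lambda^\perp)$.
\end{defi}

The equality $\phi(n,a+1)=\deg X_\Lambda$ is due to Sturmfels and Uhler
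\cite{SU}. Other proofs are in \cite{MMW,JKW}. The dimension count below uses a
weaker form of the incidence condition in \cite{JKW}.

\begin{lemma}\label{lem:ML}
Let $Y$ be a smooth irreducible projective variety with birational morphisms
$\pi_0:Y\to\PP(S^2V)$ and $\pi_\infty=\Phi\circ\pi_0:Y\to\PP(S^2V^*)$. Put
$\cL_i=\pi_i^*\cO(-1)$. Then
\[
\phi(n,a+1)=\deg X_\Lambda=\chi\big(Y,(1-\cL_0)^b(1-\cL_\infty)^a\big).
\]
\end{lemma}
\begin{proof}
Suppose that $X_\Lambda$ meets $\PP(\Lambda^\perp)$. Then $b>0$, and some
$y\in Y$ has images $\pi_0(y)=[A]$ and $\pi_\infty(y)=[\Sigma]$ with
$A\in\Lambda\subset\Sigma^\perp$. In particular $\operatorname{tr}(A\Sigma)=0$.
Since $\operatorname{tr}(AA^{-1})=n\neq0$, this equation confines $y$ to a
divisor. For each such $y$, the subspaces between $\CC A$ and $\Sigma^\perp$ of
dimension $a+1$ form a Grassmannian of dimension $a(b-1)$. So $\Lambda$ lies in
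a family of dimension at most $N-1+a(b-1)=(a+1)b-1$, whereas all subspaces of
dimension $a+1$ form a variety of dimension $(a+1)b$. For general $\Lambda$ the
center of projection therefore misses $X_\Lambda$, which gives the first
equality.

Pull back $b$ general hyperplanes by $\pi_0$ and $a$ general hyperplanes by
$\pi_\infty$. By Bertini's theorem they meet transversally in finitely many
points, all in the open set where $\pi_0$ is an isomorphism onto a set of
invertible matrices. The first $b$ hyperplanes cut out a general
$\PP(\Lambda)$, so there are $\deg X_\Lambda$ points. By the Koszul complex,
their structure sheaf has the class $(1-\cL_0)^b(1-\cL_\infty)^a$.
\end{proof}

\section{Complete quadrics and Gaussian elimination}\label{sec:CQ}

\subsection{Set-up}\label{ssec:setup}
The $k\times k$ minors of $A\in S^2V$ form a symmetric matrix
$\we kA\in W_k:=S^2(\we kV)$, with rows and columns indexed by the $k$-subsets
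of $\{1,\dots,n\}$. For invertible $A$ put
\[
\iota(A)=\big([\we0A],\dots,[\we nA]\big)\in\Pi:=\prod_{k=0}^n\PP(W_k).
\]
The classical \emph{variety of complete quadrics} $Q$ is the closure of the
image of $\iota$. It is irreducible, projective and $GL(V)$-invariant. Let
$\pi_0$ and $\pi_\infty$ be its projections to $\PP(W_1)=\PP(S^2V)$ and
$\PP(W_{n-1})=\PP(S^2V^*)$. They are equivariant, and
$\pi_\infty=\Phi\circ\pi_0$ by Cramer's rule.

Since $\PP(W_n)$ is a point, $\iota$ extends to matrices of rank at least
$n-1$. Hence $\pi_0$ is an isomorphism over this locus, and $\dim Q=N$. The
same holds for $\pi_\infty$, because the minors of $A^{-1}$ are, up to sign,
the complementary minors of $A$ divided by $\det A$. Thus $\pi_0$ and
$\pi_\infty$ resolve $\Phi$.

\subsection{One chart for each pivot order}\label{ssec:charts}
Fix a pivot order $p$ and put $I_s=B_1\cup\dots\cup B_s$, $I_0=\emptyset$. Call
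a set $J$ \emph{initial} if $I_{s-1}\subseteq J\subseteq I_s$ for some $s$.

\begin{defi}
Let $U_p$ be the set of triples $(L,D,Z)$ of $n\times n$ matrices of the
following form.
\begin{itemize}
\item $L$ is the identity matrix with additional arbitrary entries $L_{ji}$ for
$i\prec j$.
\item $D=D_1\oplus\dots\oplus D_r$ is block diagonal. If $|B_s|=1$ then
$D_s=(1)$. If $|B_s|=2$ then
$D_s=\left(\begin{smallmatrix}u_s&1\\1&v_s\end{smallmatrix}\right)$ with
$u_sv_s\neq1$.
\item $Z$ is the scalar $z_1\cdots z_{s-1}$ on the block $B_s$. The numbers
$z_1,\dots,z_{r-1}$ are arbitrary, and we regard them as part of the data.
\end{itemize}
\end{defi}

If $m$ blocks have size two, the number of coordinates $L_{ji},u_s,v_s,z_s$ is
\[
\big(\tbinom n2-m\big)+2m+(n-m-1)=N.
\]
So $U_p$ is an open neighborhood of the origin in $\CC^N$.

Each diagonal entry of $Z$ is a monomial dividing those in later blocks. Hence
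all initial $k$-sets index the same monomial $m_k$ in the diagonal matrix
$\we kZ$, and $m_k$ properly divides the other diagonal entries. Put
\[
Z_k=m_k^{-1}\,\we kZ,\qquad A_k=\we k(LD)\cdot Z_k\cdot\we kL^\intercal .
\]
The matrix $Z_k$ is polynomial in the $z_s$ and has an entry equal to $1$, so
$A_k$ is regular and nowhere zero on $U_p$. As
$\we k(LDZL^\intercal)=m_kA_k$, we obtain a morphism
\[
\psi_p=([A_0],\dots,[A_n]):U_p\longrightarrow Q,
\]
which equals $\iota(LDZL^\intercal)$ wherever all $z_s$ are nonzero.

\begin{ex}
For $n=2$ we have $Q=\PP^2$. The pivot orders $1|2$, $12$ and $2|1$ give
\[
\begin{pmatrix}1&l\\ l&l^2+z\end{pmatrix},\qquad
\begin{pmatrix}u&1\\1&v\end{pmatrix},\qquad
\begin{pmatrix}l^2+z&l\\ l&1\end{pmatrix}.
\]
Only the middle chart contains the matrix with zero diagonal.
\end{ex}

\begin{prop}\label{prop:charts}
The maps $\psi_p$ are open embeddings, and their images cover $Q$. In
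particular $Q$ is smooth.
\end{prop}
\begin{proof}
\emph{Embedding.} Renumber the basis so that the blocks are consecutive
intervals. We recover the coordinates from the points $[A_k]$. If $J$ is an
initial $k$-set, both $\we kL^\intercal$ and $Z_k$ fix the $J$-th basis vector.
So $A_k$ and $\we k(LD)$ have the same $J$-th column. Take $I=I_{s-1}$,
$k=|I|+1$, $j\in B_s$ and $i\notin I$. Since $LD$ is block lower triangular,
\[
(A_k)_{I\cup\{i\},\,I\cup\{j\}}=\det D_1\cdots\det D_{s-1}\cdot(LD)_{ij}.
\]
Moreover $(LD)_{i_sj_s}=1$. Thus $(LD)_{ij}$ is a ratio of two entries of $A_k$
whose denominator never vanishes on $U_p$. This recovers $LD$, then its block
diagonal part $D$, then $L$, and then each $Z_k$ up to a scalar. Finally, $z_s$
is the ratio of the diagonal entries of $Z_{|I_s|}$ indexed by
$(I_s\setminus\{i_s\})\cup\{i_{s+1}\}$ and by $I_s$, and the latter entry
is~$1$.

These formulas define a left inverse of $\psi_p$ on an open set $Q'\subset Q$
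containing $\psi_p(U_p)$. Hence $\psi_p:U_p\to Q'$ is a closed embedding. Both
varieties are irreducible of dimension $N$, so it is an isomorphism.

\emph{Covering.} Every point $q\in Q$ is the limit at $h=0$ of $\iota(A)$ for
some invertible symmetric matrix $A$ over $\CC((h))$. We claim that
\[
A=c\,LDZL^\intercal,
\]
where $c$ is an entry of $A$ and $(L,D,Z)$ is a $\CC[[h]]$-point of some $U_p$.
Setting $h=0$ in the coordinates of this point then gives $q\in\psi_p(U_p)$.

Choose an entry $c=A_{ij}$ of least order in $h$, on the diagonal if possible,
and put $B_1=\{i,j\}$. Then $A/c$ has entries in $\CC[[h]]$. Its
$B_1\times B_1$ block $D_1$ is either $(1)$ or
$\left(\begin{smallmatrix}u&1\\1&v\end{smallmatrix}\right)$ with
$u,v\in h\CC[[h]]$, so $D_1$ is invertible over $\CC[[h]]$. Therefore
\[
A/c=\begin{pmatrix}D_1&R^\intercal\\R&S\end{pmatrix}
=\begin{pmatrix}1&0\\RD_1^{-1}&1\end{pmatrix}
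\begin{pmatrix}D_1&0\\0&A'\end{pmatrix}
\begin{pmatrix}1&0\\RD_1^{-1}&1\end{pmatrix}^{\!\intercal},
\qquad A'=S-RD_1^{-1}R^\intercal,
\]
with all entries in $\CC[[h]]$. If $A'$ is empty we are done. Otherwise, by
induction on the size, $A'=z_1L'D'Z'L'^\intercal$, where $z_1$ is an entry of
$A'$ and hence lies in $\CC[[h]]$. The claim follows with
$L=\left(\begin{smallmatrix}1&0\\RD_1^{-1}&L'\end{smallmatrix}\right)$,
$D=D_1\oplus D'$ and $Z=1\oplus z_1Z'$.
\end{proof}

\subsection{Chains of orbits in the Lagrangian Grassmannian}\label{ssec:LG}
Let $t\in\CC^*$ act on $LG$ through $(v,\xi)\mapsto(tv,\xi)$. Identify
$\we{n-k}V^*$ with $\we kV$, with signs chosen so that the graph of $A\in S^2V$
has Pl\"ucker vector $\sum_k\we kA$. Graphs are dense in $LG$. Hence
$LG\subset\PP(W)$, where $W=\bigoplus_kW_k$ and $t$ acts on $W_k$ by $t^k$.

For a Lagrangian subspace $P$, let $V'=P\cap V$ and let $V''$ be the projection
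of $P$ to $V$. Then $P\cap V^*=V''^\perp$, and the projection of $P$ to $V^*$
is $V'^\perp$. So $P/(V'\oplus V''^\perp)$ is the graph of a nondegenerate
$E\in S^2(V''/V')$. Lagrangian subspaces correspond bijectively to such triples
$(V',V'',E)$, and $t$ replaces $E$ by $tE$. The fixed points are thus the
subspaces $V'\oplus V'^\perp$. We call $\dim V'$ the \emph{level} of such a
point.

Let $k=\dim V'$ and $l=\dim V''$. Wedging with a generator of $\we kV'$ embeds
$S^2\we m(V''/V')$ in $W_{k+m}$. In a basis adapted to $V'\subset V''$, the
space $P$ is the limit of the graphs of $c\,\mathrm{Id}_k\oplus E\oplus0$ as
$c\to\infty$. So its Pl\"ucker vector is $\sum_m\we mE$, and its orbit is
\begin{equation}\label{eq:orbit}
t\longmapsto\Big[\sum_{m=0}^{l-k}t^m\,\we mE\Big].
\end{equation}
For $k<l$ the orbit closure is a rational normal curve of degree $l-k$. It runs
from $V'\oplus V'^\perp\in\PP(W_k)$ to $V''\oplus V''^\perp\in\PP(W_l)$. In
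particular, its degree is the difference of the levels of its ends.

\begin{defi}
Take a flag $0=V_0\subsetneq\dots\subsetneq V_r=V$ and nondegenerate elements
$E_s\in S^2(V_s/V_{s-1})$. The union of the orbit closures given by the triples
$(V_{s-1},V_s,E_s)$ is called a \emph{chain}.
\end{defi}

By \eqref{eq:orbit}, the spans of consecutive components of a chain $C$ meet in
one point, and the spans of nonconsecutive components are disjoint. So $C$ is a
nodal curve of genus zero and degree $n$, joining $y_0=\PP(W_0)$ to
$y_\infty=\PP(W_n)$. Its linear span is $\PP(\ell_0\oplus\dots\oplus\ell_n)$
for some lines $\ell_k\subset W_k$. Put
$\sigma(C)=(\ell_0,\dots,\ell_n)\in\Pi$.

\begin{lemma}\label{lem:span}
The map $\sigma$ is injective. Its image lies in $Q$ and contains $\iota(A)$
for every invertible $A$.
\end{lemma}
\begin{proof}
Let $k=\dim V_{s-1}$. For $0\leq m\leq\dim(V_s/V_{s-1})$, the line $\ell_{k+m}$
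is spanned by $\we mE_s$. Hence $V_{s-1}$ and $\ell_{k+1}$ determine $E_s$ up
to a scalar, as an element of $S^2(V/V_{s-1})$. They also determine its image
$V_s/V_{s-1}$. By induction on $s$, the point $\sigma(C)$ determines $C$. In a
basis adapted to the flag, taking lowest order terms of the minors gives
\begin{equation}\label{eq:limit}
\sigma(C)=\lim_{h\to0}\iota(E_1\oplus hE_2\oplus\dots\oplus h^{r-1}E_r)\in Q.
\end{equation}
For $r=1$ this is $\iota(E_1)$.
\end{proof}

\subsection{Stable maps}\label{ssec:stable}
Let $\Mbar=\Mbar_{0,0}(LG,n)$ be the coarse moduli space of stable maps of
genus zero and degree $n$. These are maps from nodal trees of rational curves
in which every contracted component has at least three nodes. The space $\Mbar$
is projective, and it is locally the quotient of the base of a family of stable
maps by a finite group \cite[Theorem 1 and its proof]{FP}. So open conditions,
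closed conditions and morphisms can be defined on families. Recall that $\Qbar$
is the connected component of $\Mbar^{\CC^*}$ containing the general orbits.

\begin{lemma}\label{lem:chains}
The chains form an open and closed subset $F$ of $\Mbar^{\CC^*}$.
\end{lemma}
\begin{proof}
An invariant curve in $\PP(W)$ contains $y_0$ if and only if it does not lie in
the hyperplane $\PP(\bigoplus_{k>0}W_k)$. The first condition is closed in
families and the second is open. The same applies to $y_\infty$. It therefore
suffices to show that a fixed stable map $f:C\to LG$ through $y_0$ and
$y_\infty$ is an isomorphism onto a chain. As in \cite{MMW}, we count degrees.

Each component of $f(C)$ is an orbit closure or is pointwise fixed, and
distinct components meet only in fixed points. Follow a path of distinct
components from $y_0$ to $y_\infty$. The level rises by $n$ in total, and by at
most the degree along each component. As $f$ has degree $n$, equality holds
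throughout. Thus the path is a chain, it is all of $f(C)$, and each of its
components is the image of exactly one component of $C$, with degree one. By
stability, a maximal connected contracted subcurve of $C$ would meet at least
three noncontracted components. No point of a chain lies on three components,
so nothing is contracted.
\end{proof}

\begin{thm}\label{thm:moduli}
The points of $\Qbar$ are the chains, and $\sigma:\Qbar\to Q$ is an
$SL(V)$-equivariant isomorphism. Consequently $\Qbar$ is smooth and projective,
the orbits from $y_0$ to $y_\infty$ form a dense open subset, and the
equivariant morphisms $\pi_0,\pi_\infty$ resolve $\Phi$.
\end{thm}
\begin{proof}
For $f\in\Mbar$ the bundle $f^*\cO(1)$ is globally generated of degree $n$ on a
curve of genus zero, so $h^1=0$ and $h^0=n+1$. Thus the spaces
$H^0(C,f^*\cO(1))$ form a vector bundle in every family. On the open set where
$W^*\to H^0(C,f^*\cO(1))$ is surjective, the linear span is therefore a
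morphism to $\mathrm{Gr}(n+1,W)$. This open set contains $F$, and $\Pi$ is a
closed subvariety of $\mathrm{Gr}(n+1,W)$. Hence $\sigma:F\to Q$ is a morphism.

Since $F$ is projective, Lemma \ref{lem:span} shows that $\sigma$ is bijective
and closed. So $F$ is irreducible, and $F=\Qbar$ by Lemma \ref{lem:chains}. By
Zariski's main theorem, a bijective morphism from an irreducible complex
variety to a smooth one is an isomorphism, and $Q$ is smooth by Proposition
\ref{prop:charts}. Taking spans is equivariant, and the remaining assertions
follow from Subsection \ref{ssec:setup}.
\end{proof}

\begin{rem}
By \eqref{eq:orbit}, the lines $\ell_1$ and $\ell_{n-1}$ are the tangent
directions of a chain at $y_0$ and $y_\infty$. So $\pi_0$ and $\pi_\infty$ are
the morphisms considered in \cite{MMW}.
\end{rem}

\section{The torus action on complete quadrics}\label{sec:torus}

\subsection{Localization}
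We use the fixed point formula in the following standard form.

\begin{thm}[{\cite[Theorem 5.11.7]{CG}}]\label{thm:loc}
Let a torus act on a smooth projective variety $Y$ with finitely many fixed
points, and let $\mathcal E$ be an equivariant vector bundle. Then
\[
\sum_i(-1)^i\operatorname{tr}\big(t\mid H^i(Y,\mathcal E)\big)
=\sum_{y\ \mathrm{fixed}}
\frac{\operatorname{tr}(t\mid\mathcal E_y)}{\prod_\alpha(1-t^{-\alpha})},
\]
where $\alpha$ runs over the weights of the tangent space at $y$.
\end{thm}

\subsection{Fixed points and weights}
Let $\TT\subset GL(V)$ be the diagonal torus. Scalars act trivially on $Q$, so
it makes no difference to use the diagonal torus of $SL(V)$. Let
$\varepsilon_i$ be the weight of the basis vector $e_i$. For a pivot order $p$
put $\omega_s=\varepsilon_{i_s}+\varepsilon_{j_s}$ and $o_p=\psi_p(0)$.

\begin{prop}\label{prop:weights}
The map $p\mapsto o_p$ is a bijection from the pivot orders to $Q^\TT$. The
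tangent weights at $o_p$ are:
\begin{enumerate}
\item $\varepsilon_j-\varepsilon_i$ for $i\prec j$,
\item $\pm(\varepsilon_{i_s}-\varepsilon_{j_s})$ for $|B_s|=2$,
\item $\omega_{s+1}-\omega_s$ for $1\leq s<r$.
\end{enumerate}
The fibers of $\cL_0$ and $\cL_\infty$ at $o_p$ have weights $\omega_1$ and
$-\omega_r$.
\end{prop}
\begin{proof}
For $t\in\TT$ we have
\[
t\,(LDZL^\intercal)\,t=(tLt^{-1})\,(tDt)\,Z\,(tLt^{-1})^\intercal .
\]
To restore the normal form, move the scalar $t^{\omega_s}$ from the $s$-th
block of $tDt$ into $Z$, and divide the whole matrix by $t^{\omega_1}$. We see
that $\psi_p$ is equivariant when the coordinates $L_{ji}$ have the weights
(1), the coordinates $u_s,v_s$ have the weights (2), and the coordinates $z_s$
have the weights (3). All these weights are nonzero, so the origin is the only
fixed point of $U_p$. Since the charts cover $Q$, every fixed point is
some~$o_p$.

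At the origin, the nonzero columns of $A_k=\we kD\cdot Z_k$ are those indexed
by the initial sets. These sets determine $p$, so the points $o_p$ are
distinct. Finally, put $L=1$, $u_s=v_s=0$ and let all $z_s$ tend to zero. Then
$[DZ]$ tends to $[D_1\oplus0]=[e_{i_1}e_{j_1}]$, and $[(DZ)^{-1}]$ tends to
$[0\oplus D_r^{-1}]=[e_{i_r}^*e_{j_r}^*]$. These lines are the fibers of
$\cL_0$ and $\cL_\infty$.
\end{proof}

\begin{rem}
By \eqref{eq:limit}, the point $o_p$ is the chain of lines and conics with
$V_s=\langle e_i:i\in I_s\rangle$ and $E_s=e_{i_s}e_{j_s}$. The weights in
\cite[Proposition 4.9]{MMW} are written in terms of the dual flag, which
reverses the order of the blocks. The first and third types there are our (1)
and (2). The other four types are our (3), for the four possible sizes of two
adjacent blocks.
\end{rem}

\subsection{The formula}

\begin{thm}\label{thm:sum}
Let $a+b=N$ with $a,b\geq0$. The sum over all pivot orders
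\begin{equation}\label{eq:K}
\sum_p\frac{(1-t^{\omega_1})^b\,(1-t^{-\omega_r})^a}
{\prod_\alpha(1-t^{-\alpha})},
\end{equation}
where $\alpha$ runs over the weights (1)--(3) of Proposition
\ref{prop:weights}, is a Laurent polynomial. Its value at $t=1$ is
$\phi(n,a+1)$, and formula \eqref{eq:main} holds.
\end{thm}
\begin{proof}
By Theorem \ref{thm:loc} and Proposition \ref{prop:weights}, the sum
\eqref{eq:K} is the equivariant Euler characteristic of
$(1-\cL_0)^b(1-\cL_\infty)^a$ on $Q$. So it is a Laurent polynomial, and Lemma
\ref{lem:ML} gives its value at $t=1$.

Now substitute $t_i=e^{hx_i}$ and let $h\to0$. Each summand has $N$ factors in
the numerator and $N$ in the denominator, all of the form
$1-t^{-\beta}=h\beta(x)+O(h^2)$. By the choice of the $x_i$, no tangent weight
vanishes at $x$. The summand therefore tends to
$(-w_1)^bw_r^a/\prod_\alpha\alpha(x)$, which is the corresponding term of
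\eqref{eq:main}.
\end{proof}

\section{A computation and conclusions}\label{sec:comp}

\begin{ex}
Take $n=3$, $a=2$, $b=3$ and $x=(0,1,3)$. There are twelve pivot orders. The
six that begin or end with the block $\{1\}$ contribute zero to
\eqref{eq:main}. The others contribute as follows.
\[
\begin{array}{c|cccccc}
p&2|1|3&3|1|2&2|13&3|12&13|2&12|3\\ \hline
\text{term}&-4&12&-4&-36/5&6&6/5
\end{array}
\]
The total is $\phi(3,3)=4$, the number of conics through three general points
and tangent to two general lines.
\end{ex}

Theorem \ref{thm:moduli}, Proposition \ref{prop:weights} and Theorem
\ref{thm:sum} contain both theorems announced in the introduction of
\cite{MMW}. That paper obtains the first of them from a statement on equalized
actions on arbitrary convex varieties. Our argument uses matrices throughout
and does not address that more general setting.

\begin{thebibliography}{99}

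\bibitem{BCJ} S.~Banerjee, M.~B.~Can and M.~Joyce,
\emph{Combinatorial models for the variety of complete quadrics},
arXiv:1610.02698.

\bibitem{BP} J.~R.~Bunch and B.~N.~Parlett,
\emph{Direct methods for solving symmetric indefinite systems of linear
equations}, SIAM J. Numer. Anal. 8 (1971), 639--655.

\bibitem{CG} N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{DS} C.~De Concini and T.~A.~Springer,
\emph{Betti numbers of complete symmetric varieties}, in: Geometry today,
Progr. Math. 60, Birkh\"auser, 1985, 87--107.

\bibitem{FMW} H.~Fang, A.~Massarenti and X.~Wu,
\emph{Canonical blow-ups of Lagrangian and orthogonal Grassmannians},
arXiv:2603.00386.

\bibitem{FW} H.~Fang and X.~Wu,
\emph{Canonical blow-ups of Grassmannians I: How canonical is a Kausz
compactification?}, arXiv:2411.10763.

\bibitem{FP} W.~Fulton and R.~Pandharipande,
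\emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math.
62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{JKW} Y.~Jiang, K.~Kohn and R.~Winter,
\emph{Linear spaces of symmetric matrices with non-maximal maximum likelihood
degree}, arXiv:2012.00145.

\bibitem{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve and
M.~Vodi\v{c}ka,
\emph{Complete quadrics: Schubert calculus for Gaussian models and semidefinite
programming}, arXiv:2011.08791.

\bibitem{MMW} M.~Micha{\l}ek, L.~Monin and J.~A.~Wi\'sniewski,
\emph{Maximum likelihood degree, complete quadrics and $\CC^*$-action},
SIAM J. Appl. Algebra Geom. 5 (2021), 60--85; arXiv:2004.07735.

\bibitem{St} E.~Strickland,
\emph{Schubert-type cells for complete quadrics},
Adv. Math. 62 (1986), 238--248.

\bibitem{SU} B.~Sturmfels and C.~Uhler,
\emph{Multivariate Gaussians, semidefinite matrix completion, and convex
algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638.

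\bibitem{Th} M.~Thaddeus,
\emph{Complete collineations revisited}, Math. Ann. 315 (1999), 469--495.

\bibitem{Ty} J.~A.~Tyrrell,
\emph{Complete quadrics and collineations in $S_n$},
Mathematika 3 (1956), 69--79.

\end{thebibliography}
\end{document}
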